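\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}

\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\newcommand{\F}{\mathbb F}
\newcommand{\w}{\omega}
\newcommand{\aff}{\mathfrak{aff}}
\newcommand{\C}{\mathcal C}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\diag}{diag}

\begin{document}

\title[]{Isomorphisms between enveloping algebras of solvable Lie algebras
in positive characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We solve the isomorphism problem for universal enveloping algebras in two
classes of solvable Lie algebras over an arbitrary field of characteristic
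$p>0$. The first consists of the graded solvable Lie algebras whose derived
subalgebra is generated by weight vectors with distinct non-zero weights.
Here the dimension and the nilpotency class of the derived subalgebra are
unrestricted, and the enveloping algebra remembers exactly the dimension, the
derived subalgebra with its generators, and the $\F_p$-linear relations among
the weights. The second consists of all solvable Lie algebras of dimension at
most four. This settles a conjecture of Vilca Rodr\'\i guez, Schneider and
Usefi, which turns out to be false over every field of positive
characteristic.
\end{abstract}


\maketitle

\section{Introduction}\label{sec:intro}

How much of a Lie algebra $L$ survives in the associative algebra $U(L)$?
The question of whether $U(L)\cong U(H)$ forces $L\cong H$ goes back to
Bergman~\cite{Bergman}. In characteristic zero, Campos, Petersen,
Robert-Nicoud and Wierstra~\cite{CPRW} gave a positive answer for nilpotent
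Lie algebras. In characteristic $p$ the answer is negative. Riley and
Usefi~\cite{RU} and Schneider and Usefi~\cite{SU} found nilpotent
counterexamples, whose dimension is larger than $p$. Counterexamples to the
analogous problem for restricted enveloping algebras were recently given by
Garc\'\i a-Mart\'\i nez~\cite{GM}. Invariants of $L$ that can be read from
$U(L)$ are surveyed in~\cite{survey}.

Lie algebras of dimension three were treated by Malcolmson~\cite{Malcolmson}
and by Chun, Kajiwara and Lee~\cite{CKL}. Vilca Rodr\'\i guez, Schneider and
Usefi~\cite{VSU} proved that solvable Lie algebras of dimension at most four
are determined by their enveloping algebras in characteristic zero. They
conjectured that the same holds in every characteristic, and reduced this to
three statements \cite[Conjecture~6.2]{VSU}.

In this paper we determine what is lost in characteristic $p$ for two classes
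of solvable Lie algebras. Let us call $L=T\ltimes N$ {\em multiplicity-free
graded} if
\begin{itemize}
\item $N=\bigoplus_{i\geq1}N_i$ is a finite-dimensional graded Lie algebra
generated by $N_1$;
\item $T$ is abelian, and $N_1$ has a basis $e_1,\ldots,e_m$ such that
$[t,e_i]=\alpha_i(t)e_i$ for all $t\in T$, where
$\alpha_1,\ldots,\alpha_m\in T^*$ are distinct and non-zero.
\end{itemize}
In this case $L'=N$. We write $\Lambda(L)$ for the additive subgroup of $T^*$
generated by the weights $\alpha_i$. The Lie algebra of upper triangular
$n\times n$ matrices is an example, for every $n\geq 2$ and every $p$.

\begin{theorem}\label{th:graded}
Let $L=T\ltimes N$ and $H=S\ltimes M$ be multiplicity-free graded Lie algebras
over a field $\F$ of characteristic $p>0$, with generators $e_i$, $f_i$ and
weights $\alpha_i$, $\beta_i$, respectively. If $\dim T=1$, then
$U(L)\cong U(H)$ implies $L\cong H$. If $\dim T\geq2$, then the following are
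equivalent.
\begin{enumerate}
\item $U(L)$ and $U(H)$ are isomorphic as associative algebras.
\item $U(L)$ and $U(H)$ are isomorphic as Hopf algebras.
\item $\dim T=\dim S$ and, after renumbering and rescaling the $f_i$, the
assignment $e_i\mapsto f_i$ extends to a Lie algebra isomorphism $N\to M$,
while $\alpha_i\mapsto\beta_i$ extends to a group isomorphism
$\Lambda(L)\to\Lambda(H)$.
\end{enumerate}
\end{theorem}

Thus the $\F$-linear relations among the weights are forgotten, and only the
$\F_p$-linear ones remain. In particular, infinitely many pairwise
non-isomorphic Lie algebras can share one enveloping algebra.

Our second theorem involves two families of 4-dimensional Lie algebras. Let
$R$ be a 2-dimensional commutative unital $\F$-algebra, regarded also as an
abelian Lie algebra. Set $\aff(R)=R\ltimes R$, where the first copy acts on the
second by multiplication. For $A\in R^\times$, set
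\[
L_A=(\F x\ltimes R)\oplus\F z,
\]
where $x$ acts as multiplication by $A$ and $z$ is central. Define
\[
\C(R)=\{\aff(R)\}\cup\{L_A\mid A\in R^\times,\ A^p\notin\F A\}.
\]
If $p=2$, $a\in\F^\times$ and $s\in\F$, let $P_{a,s}$ be the Lie algebra with
basis $x,y,v,w$ and brackets
\begin{gather*}
[x,y]=y,\quad [x,v]=sv,\quad [x,w]=(s+1)w,\\
[y,v]=w,\quad [y,w]=av,\quad [v,w]=0.
\end{gather*}

\begin{theorem}\label{th:four}
Let $L$ and $H$ be non-isomorphic solvable Lie algebras of dimension at most
$4$ over a field $\F$ of characteristic $p>0$. Then $U(L)\cong U(H)$ if and
only if one of the following holds.
\begin{enumerate}
\item For some $R$, both $L$ and $H$ are isomorphic to members of $\C(R)$.
\item $p=2$, $L\cong P_{a,s}$ and $H\cong P_{a,s'}$ for some $a\in\F^\times$
and $s,s'\in\F$.
\end{enumerate}
In both cases $U(L)$ and $U(H)$ are isomorphic as Hopf algebras.
\end{theorem}

So the smallest solvable counterexamples have dimension four, whatever the
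value of $p$. The three parts of \cite[Conjecture~6.2]{VSU} can now be decided
field by field.

\begin{corollary}\label{cor:conj}
Consider $4$-dimensional solvable Lie algebras over a field $\F$ of
characteristic $p>0$.
\begin{enumerate}
\item There always exist $L$ and $H$ with $\dim L'=\dim H'=2$, $Z(L)\neq0$,
$Z(H)=0$ and $U(L)\cong U(H)$.
\item If $p=2$, the non-metabelian algebras are distinguished from one another
by their enveloping algebras if and only if $\F$ is perfect.
\item The algebras with $\dim L'=2$ and $Z(L)\neq0$ are distinguished from one
another by their enveloping algebras if and only if $|\F|\leq3$.
\end{enumerate}
\end{corollary}

These results fall short of a solution for all Lie algebras in positive
characteristic. Our proof of Theorem~\ref{th:graded} needs both the grading
and the distinctness of the weights. The general statement that we were unable
to prove is recorded as Conjecture~\ref{conj}.

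The idea of adding a $p$-th power to a generator is taken from the examples
in~\cite{RU,SU}. The use of the ideal $L'U(L)$ and its sections
follows~\cite{CKL,RU,VSU}. The monomial matrix argument in
Section~\ref{sec:graded} is similar to those used for quantum affine spaces;
see, for instance, \cite{Gaddis}. After the preliminary
Section~\ref{sec:prelim}, we prove Theorem~\ref{th:graded} in
Section~\ref{sec:graded} and work out examples in Section~\ref{sec:examples}.
Theorem~\ref{th:four} and Corollary~\ref{cor:conj} are proved in
Section~\ref{sec:proof}. Unlike~\cite{VSU}, we do not rely on de Graaf's
classification~\cite{deGraaf}.

\section{Preliminaries}\label{sec:prelim}

All Lie algebras are finite-dimensional over a field $\F$ of characteristic
$p>0$. We write $\w(L)=LU(L)$ for the augmentation ideal and $J(L)=L'U(L)$.
The 2-dimensional non-abelian Lie algebra is denoted by $\aff$. By the
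Poincar\'e--Birkhoff--Witt (PBW) Theorem, $U(L)$ is a domain whose only units
are the non-zero scalars.

The ideal $J(L)$ is generated by all commutators of $U(L)$, and
$U(L)/J(L)\cong U(L/L')$ is a polynomial ring. The following facts can be found
in~\cite{RU} and in \cite[Lemmas 2.2--2.4]{VSU}.

\begin{lemma}\label{lem:known}
Suppose that $U(L)\cong U(H)$. Then $\dim L=\dim H$ and
$\dim L/L'=\dim H/H'$. Every isomorphism maps $J(L)$ onto $J(H)$, and some
isomorphism maps $\w(L)$ onto $\w(H)$.
\end{lemma}

If $I$ is an ideal of $L$, then the adjoint action makes $I/I'$ a left
$U(L)$-module. The next lemma is a version with operators of
\cite[Lemma~2.3(6)]{VSU}.

\begin{lemma}\label{lem:module}
Let $I$ and $K$ be ideals of $L$ and $H$, respectively. Let
$\varphi:U(L)\to U(H)$ be an isomorphism with $\varphi(\w(L))=\w(H)$ and
$\varphi(IU(L))=KU(H)$. Then there is a linear bijection
$\theta:I/I'\to K/K'$ such that
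\[
\theta(u\cdot m)=\varphi(u)\cdot\theta(m)
\qquad\text{for all }u\in U(L),\ m\in I/I'.
\]
\end{lemma}

\begin{proof}
Let $W^+$ be the span of the non-empty ordered monomials in a basis of a
complement of $I$ in $L$, and set $W=\F\oplus W^+$. By the PBW Theorem,
$U(L)=U(I)\otimes W$. Hence
\[
IU(L)=\w(I)W\qquad\text{and}\qquad
IU(L)\w(L)=\w(I)^2W+\w(I)W^+ .
\]
It follows that
\[
IU(L)/IU(L)\w(L)\cong\w(I)/\w(I)^2\cong I/I'.
\]
For $x\in L$ and $m\in I$ we have $xm=[x,m]+mx$, so left multiplication on this
quotient is the adjoint action. The same holds for $K$, and $\varphi$ induces a
bijection between the two quotients.
\end{proof}

A {\em $p$-polynomial} is an expression $P(t)=\sum_kc_kt^{p^k}$ with
$c_k\in\F$. All isomorphisms constructed in this paper come from the following
lemma.

\begin{lemma}\label{lem:change}
Let $L=\F x\ltimes I$, let $y\in I$, and let $P$ be a $p$-polynomial. Set
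$\widetilde x=x+P(y)\in U(L)$. Then $\widetilde L=\F\widetilde x+I$ is a Lie
subalgebra of $U(L)$, in which $\widetilde x$ acts on the ideal $I$ as
$\ad x+P(\ad y)$. The inclusion induces a Hopf algebra isomorphism
$U(\widetilde L)\to U(L)$.
\end{lemma}

\begin{proof}
The first assertion follows from the identity $\ad(u^p)=(\ad u)^p$ in $U(L)$.
The powers of $x$ form a basis of $U(L)$ as a left $U(I)$-module. Since
$P(y)\in U(I)$ and $xU(I)\subseteq U(I)x+U(I)$, we have
\[
\widetilde x^{\,n}\in x^n+\sum_{k<n}U(I)x^k.
\]
So the powers of $\widetilde x$ also form a basis, and
$U(\widetilde L)\to U(L)$ is bijective. The $p$-th power of a primitive element
is primitive, so $\widetilde L$ consists of primitive elements. Therefore this
map is a Hopf algebra homomorphism.
\end{proof}

We also need a classical interpolation property; see~\cite{Ore}.

\begin{lemma}\label{lem:interp}
If $W$ is a finite additive subgroup of $\F$, then every additive map $W\to\F$
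is the restriction of a $p$-polynomial.
\end{lemma}

\begin{proof}
Let $|W|=p^d$. The $p$-polynomials of degree less than $p^d$ form an $\F$-space
of dimension $d$, and so do the additive maps $W\to\F$. Restriction is
injective, because a non-zero polynomial of degree less than $p^d$ cannot
vanish on $W$.
\end{proof}

\section{Universal enveloping algebras of graded solvable Lie algebras}
\label{sec:graded}

Throughout this section, $L=T\ltimes N$ and $H=S\ltimes M$ are as in
Theorem~\ref{th:graded}. For $\alpha\in T^*$, let $\tau_\alpha$ be the
automorphism of the polynomial ring $U(T)$ given by $t\mapsto t+\alpha(t)$ for
$t\in T$. The map $\alpha\mapsto\tau_\alpha$ is an injective group
homomorphism, and
\begin{equation}\label{eq:shift}
ue_i=e_i\tau_{\alpha_i}(u)\qquad\text{for all }u\in U(T).
\end{equation}
We use the same notation for $S$.

\begin{proposition}\label{prop:necessary}
Suppose that $U(L)\cong U(H)$. After renumbering and rescaling the $f_i$, there
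are an algebra isomorphism $\psi:U(T)\to U(S)$ and a Lie algebra isomorphism
$N\to M$ such that $e_i\mapsto f_i$ and
\[
\psi\tau_{\alpha_i}\psi^{-1}=\tau_{\beta_i}\qquad\text{for all }i.
\]
\end{proposition}

\begin{proof}
Placing $T$ in degree zero makes $U(L)=\bigoplus_{n\geq0}U(L)_n$ a graded
algebra. It is generated by
\[
U(L)_0=U(T)\qquad\text{and}\qquad U(L)_1=\bigoplus_ie_iU(T).
\]
Since $L'=N$, it follows that $J(L)^n=\bigoplus_{k\geq n}U(L)_k$. So $U(L)$ is
isomorphic to its associated graded algebra for the $J(L)$-adic filtration, and
the same is true of $U(H)$. By Lemma~\ref{lem:known}, there is therefore a
graded isomorphism $\varphi:U(L)\to U(H)$. Let $\psi$ be its degree-zero part.

Write $\varphi(e_i)=\sum_jf_ju_{ji}$ with $u_{ji}\in U(S)$. In degree one,
$\varphi$ is a $\psi$-semilinear bijection between free right modules with
bases $\{e_i\}$ and $\{f_j\}$. Hence $(u_{ji})$ is an invertible square matrix
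over $U(S)$. Applying $\varphi$ to~\eqref{eq:shift} and comparing the
coefficients of $f_j$ gives
\[
\tau_{\beta_j}(\psi(u))\,u_{ji}=u_{ji}\,\psi(\tau_{\alpha_i}(u))
\qquad\text{for all }u\in U(T).
\]
As $U(S)$ is a commutative domain, $u_{ji}\neq0$ implies
$\tau_{\beta_j}=\psi\tau_{\alpha_i}\psi^{-1}$.

The $\alpha_i$ are distinct, and so are the $\beta_j$. Hence each row and each
column of $(u_{ji})$ has at most one non-zero entry. The matrix is invertible,
so these entries are units of $U(S)$, that is, scalars. After renumbering and
rescaling, we have $\varphi(e_i)=f_i$ for all $i$. Then $\varphi$ maps the Lie
subalgebra $N$ generated by the $e_i$ onto the Lie subalgebra $M$ generated by
the $f_i$.
\end{proof}

\begin{proof}[The proof of Theorem~\ref{th:graded}]
Suppose that $U(L)\cong U(H)$, and apply Proposition~\ref{prop:necessary}.
Then $\dim T=\dim S$, and conjugation by $\psi$ gives an isomorphism
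$\Lambda(L)\to\Lambda(H)$ with $\alpha_i\mapsto\beta_i$. Hence (1) implies (3).

If $T=\F t$ and $S=\F s$, then $\psi(t)=as+b$ with $a,b\in\F$ and $a\neq0$.
Evaluating $\psi\tau_{\alpha_i}=\tau_{\beta_i}\psi$ at $t$ gives
$\alpha_i(t)=a\beta_i(s)$. A derivation is determined by its values on
generators. So the isomorphism $N\to M$ extends to an isomorphism $L\to H$ by
$t\mapsto as$.

Clearly (2) implies (1). It remains to prove that (3) implies (2) when
$r=\dim T\geq2$. Choose bases $t_1,\ldots,t_r$ of $T$ and $s_1,\ldots,s_r$ of
$S$, and use them to identify $T^*$ and $S^*$ with $\F^r$. Let
$\sigma:\Lambda(L)\to\Lambda(H)$ be the isomorphism in (3).

Choose a finite additive subgroup $W$ of $\F$ such that $W^r$ contains
$\Lambda(L)$ and $\Lambda(H)$. If $\F$ is finite, take $W=\F$. If $\F$ is
infinite, take $W$ so large that $\Lambda(L)\neq W^r$. Extend $\sigma$ to an
automorphism $g$ of the $\F_p$-space $W^r$. When $\F$ is infinite, we can
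choose $g$ with determinant $1$.

Let $i\neq j$ and $h\in\End_{\F_p}(W)$. By Lemma~\ref{lem:interp}, $h$ is
induced by a $p$-polynomial $P$. Apply Lemma~\ref{lem:change} with $x=t_i$,
$y=t_j$ and $I=N+\sum_{l\neq i}\F t_l$. This replaces $t_i$ by $t_i+P(t_j)$.
The resulting Lie algebra has the form $\widetilde T\ltimes N$, with
$\widetilde T$ abelian, and its enveloping algebra is $U(L)$ as a Hopf algebra.
The $e_k$ are still weight vectors, and their weights are obtained from the old
ones by the transformation
\begin{equation}\label{eq:elementary}
(w_1,\ldots,w_r)\mapsto(w_1,\ldots,w_i+h(w_j),\ldots,w_r)
\end{equation}
of $W^r$. In particular they remain in $W^r$, so the operation can be repeated.

The transformations~\eqref{eq:elementary} generate $\mathrm{SL}(W^r)$. To see
this, take an $\F_p$-basis of $W^r$ consisting of $r$ blocks, one for each copy
of $W$. An elementary matrix $E_{ab}(c)$ with $a$ and $b$ in different blocks
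is of the form~\eqref{eq:elementary}. If $a$ and $b$ lie in the same block,
then $E_{ab}(c)$ is the commutator of $E_{ak}(c)$ and $E_{kb}(1)$, where $k$
lies in another block. Such a $k$ exists because $r\geq2$.

If $\F$ is finite, we may also replace $t_1$ by $ct_1$ with $c\in\F^\times$.
The corresponding transformation of $W^r=\F^r$ has determinant equal to the
norm of $c$, which is an arbitrary element of $\F_p^\times$.

In either case, a finite sequence of these operations realizes $g$. We obtain a
Lie algebra $\widetilde L=\widetilde T\ltimes N$ such that
$U(\widetilde L)\cong U(L)$ as Hopf algebras, together with a basis
$\widetilde t_1,\ldots,\widetilde t_r$ of $\widetilde T$ satisfying
\[
[\widetilde t_l,e_k]=\beta_k(s_l)e_k\qquad\text{for all }k,\ l.
\]
Thus the isomorphism $N\to M$ extends to an isomorphism $\widetilde L\to H$ by
$\widetilde t_l\mapsto s_l$.
\end{proof}

\section{Some Lie algebras with isomorphic enveloping algebras}
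\label{sec:examples}

\subsection{Triangular matrices}
Let $n\geq2$. Let $\mathfrak b$ and $\mathfrak n$ be the Lie algebras of upper
triangular and strictly upper triangular $n\times n$ matrices. The weights of
the generators $E_{i,i+1}$ of $\mathfrak n$ are linearly independent. Suppose
that $d=\diag(d_1,\ldots,d_n)$, where the differences $d_i-d_{i+1}$ are
linearly independent over $\F_p$. Applying Theorem~\ref{th:graded} to
$\mathfrak b$ and $(\F d\ltimes\mathfrak n)\oplus\F^{n-1}$ gives
\[
U(\mathfrak b)\cong U(\F d\ltimes\mathfrak n)\otimes\F[z_1,\ldots,z_{n-1}].
\]
No relation between $n$ and $p$ is required.

\subsection{The family $\boldsymbol{\C(R)}$}\label{subsec:C}
Suppose that $A\in R^\times$ and $A^p\notin\F A$, so that $A$ and $A^p$ form a
basis of $R$. In $U(L_A)$, replace $z$ by $z+x^p$. The elements $x$ and $z+x^p$
commute, and they act on $R$ as $A$ and $A^p$. Hence they span, together with
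$R$, a copy of $\aff(R)$. By Lemma~\ref{lem:change},
\begin{equation}\label{eq:C}
U(L_A)\cong U(\aff(R))\qquad\text{as Hopf algebras}.
\end{equation}
The center of $L_A$ is $\F z$, while the center of $\aff(R)$ is zero.

For arbitrary invertible $A$ and $B$, we have $L_A\cong L_B$ if and only if the
operator $B$ is similar to a non-zero multiple of $A$. Indeed, $L_A'=R$, and
the image of $L_A$ in $\End(L_A')$ is the line $\F A$.

\subsection{The family $\boldsymbol{P_{a,s}}$}\label{subsec:P}
Let $p=2$ and $L=P_{a,s}$. Then $L'=\langle y,v,w\rangle$ and
$V=L''=\langle v,w\rangle$. Denote by $X$ and $Y$ the operators induced on $V$
by $x$ and $y$. They satisfy $[X,Y]=Y$, $Y^2=a$ and $X^2+X=s^2+s$.
Consequently
\begin{equation}\label{eq:scalar}
(X+\mu Y)^2+(X+\mu Y)=s^2+s+\mu^2a\qquad\text{for all }\mu\in\F.
\end{equation}

\begin{lemma}\label{lem:P}
The following hold.
\begin{enumerate}
\item $U(P_{a,s})\cong U(P_{a,0})$ as Hopf algebras.
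\item If $U(P_{a,s})\cong U(P_{b,s'})$, then $a/b$ is a square, and so
$P_{b,s'}\cong P_{a,s'}$.
\item If $\F$ is perfect, then $P_{a,s}\cong P_{a,0}$. If $s$ is not a square,
then $P_{1,s}\not\cong P_{1,0}$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) The element $y^2$ commutes with $y$ and acts on $V$ as the scalar $a$.
Apply Lemma~\ref{lem:change} with $I=L'$ and $\widetilde x=x+(s/a)y^2$.

(2) Set $J=J(L)$. Since $V=[y,V]$ and $y\in J$, induction gives
$V\subseteq J^n$ for all $n$. The quotient $B=U(L)/VU(L)$ is $U(\aff)$. The
image of $J$ in $B$ is $yB=By$, and $\bigcap_ny^nB=0$. Therefore
\[
VU(L)=\bigcap_nJ^n .
\]
Let $\varphi:U(P_{a,s})\to U(P_{b,s'})$ be an isomorphism preserving the
augmentation ideals. By the last equation, $\varphi$ respects the ideals
generated by $V$. So it induces an automorphism of $B$ that preserves $yB$.
Since $B$ is a domain with only scalar units, this automorphism sends $y$ to
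$\lambda y$ for some $\lambda\in\F^\times$.

Now apply Lemma~\ref{lem:module} to the ideals $V$. The element $y^2$ acts as
$a$ on the first module and as $b$ on the second, so $a=\lambda^2b$. Replacing
$y$ and $w$ by $\lambda y$ and $\lambda w$ turns $P_{b,s'}$ into $P_{a,s'}$.

(3) Suppose that $\F$ is perfect, and choose $\mu$ such that the right-hand
side of~\eqref{eq:scalar} vanishes. Then $X+\mu Y$ is idempotent. It is not a
scalar, as it does not commute with $Y$, so it annihilates some vector
$v_0\neq0$. It then fixes $Yv_0$, and the basis $x+\mu y$, $y$, $v_0$, $Yv_0$
has the multiplication table of $P_{a,0}$.

An isomorphism $P_{1,0}\to P_{1,s}$ preserves the derived series. Hence it
sends $x$ to $x+\mu y$ modulo $V$, for some $\mu\in\F$. By~\eqref{eq:scalar} we
get $s^2+s+\mu^2=0$, and so $s=(s+\mu)^2$ is a square.
\end{proof}

\section{The proof of Theorem~\ref{th:four}}\label{sec:proof}

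Equation~\eqref{eq:C} and Lemma~\ref{lem:P}(1) show that, in each case listed
in the theorem, the enveloping algebras are isomorphic as Hopf algebras.

For the converse, let $L$ and $H$ be solvable of dimension at most $4$, and let
$\varphi:U(L)\to U(H)$ be an isomorphism preserving the augmentation ideals.
Set $E(L)=L'/L''$, and let $R(L)$ be the image of $U(L)$ in $\End(E(L))$. By
Lemmas~\ref{lem:known} and~\ref{lem:module}, the following data agree for $L$
and $H$:
\begin{equation}\label{eq:invariants}
\begin{gathered}
\dim L,\qquad\dim L',\qquad\dim L'',\qquad
\dim\bigl(\w(L)^k\cdot E(L)\bigr)\ \ (k\geq1),\\
\text{and the isomorphism type of the algebra }R(L).
\end{gathered}
\end{equation}

We shall use that all derivations of $\aff$ are inner and that its center is
zero. Hence an ideal isomorphic to $\aff$ is always a direct summand. It
follows that {\em a $2$-dimensional derived subalgebra is abelian}. Indeed, if
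$L'\cong\aff$ and $L=L'\oplus C$, then $C'\subseteq L'\cap C=0$, which gives
the contradiction $L'=L''$.

\medskip

\noindent{\em Claim 1.} If $\dim L'\leq1$, then $L\cong H$.

\medskip

\noindent{\em The proof of Claim 1.}
The abelian case is clear, so let $\dim L'=1$. If $L'$ is not central, then $L$
contains an ideal isomorphic to $\aff$, and $L$ is the direct sum of $\aff$ and
an abelian algebra. If $L'$ is central, then the bracket defines a non-zero
alternating form on $L/L'$. As $\dim L/L'\leq3$, this form has rank two, and
$L$ is the direct sum of the 3-dimensional Heisenberg algebra and an abelian
algebra. The two cases are distinguished by
$\dim(\w(L)\cdot E(L))$.\hfill$\Box$

\medskip

\noindent{\em Claim 2.} Suppose that $\dim L=4$ and $\dim L'=2$. Then one of
the following holds.
\begin{enumerate}
\item[(a)] $L\cong\aff(R)$, where $R=R(L)$ is 2-dimensional.
\item[(b)] $L\cong L_A$ for an invertible operator $A$ on $L'$, and
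$R(L)=\F[A]$.
\item[(c)] $L\cong\F x\ltimes\F[t]/(t^2(t-c))$ with $c\in\{0,1\}$, where $x$
acts as multiplication by $t$.
\end{enumerate}
In case (b) we allow $A$ to be a scalar.

\medskip

\noindent{\em The proof of Claim 2.}
The ideal $E=L'$ is abelian. The image $\mathfrak a$ of $L$ in $\End(E)$
consists of commuting operators. It is non-zero, since otherwise
$\dim L'\leq1$.

The centralizer of a non-scalar $2\times2$ matrix $A$ is $\F[A]$. So if
$\dim\mathfrak a\geq2$, then $\mathfrak a=R(L)$ has dimension two, and $E$ is a
free $R(L)$-module of rank one. Choose $y\in L$ acting on $E$ as the identity.
Then $L=C_L(y)\ltimes E$ with $C_L(y)\cong L/E$, and (a) holds.

Otherwise $\mathfrak a=\F A$. Choose $x$ and $z$ spanning $L$ modulo $E$, such
that $x$ acts on $E$ as $A$ and $z$ acts as zero. If $A$ is invertible, replace
$z$ by $z-A^{-1}[x,z]$. The new element is central, and (b) holds.

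Finally, suppose that $A$ is singular. The ideal $\F z+E$ is abelian, and
$\ad x$ maps it onto $E$. Thus the restriction of $\ad x$ to this ideal has a
1-dimensional kernel and characteristic polynomial $t^2(t-\tr A)$. It is
therefore a cyclic operator, and rescaling $x$ gives (c).\hfill$\Box$

\medskip

\noindent{\em Claim 3.} If $\dim L=4$ and $\dim L'=2$, then either $L\cong H$
or case (1) of Theorem~\ref{th:four} holds.

\medskip

\noindent{\em The proof of Claim 3.}
Case (c) of Claim 2 is characterized by $\w(L)\cdot E(L)\neq E(L)$. In that
case, $c=0$ exactly when $\w(L)^2\cdot E(L)=0$. So
by~\eqref{eq:invariants} we may assume that $L$ and $H$ both fall under (a) or
(b). Identify $R=R(L)$ with $R(H)$. If $R=\F$, then both algebras are
isomorphic to $L_1$.

Suppose that $\dim R=2$ and that case (1) of the theorem does not hold. By
symmetry, we may assume that $L=L_A$ with $A\in R^\times\setminus\F$ and
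$A^p\in\F A$. Then $A^{p-1}\in\F^\times$. So over an algebraic closure
$\overline\F$, the operator $A$ is diagonalizable with eigenvalues $\alpha$ and
$c\alpha$, where $c\in\F_p\setminus\{0,1\}$. In particular, $p$ is odd and
$R\otimes\overline\F\cong\overline\F\times\overline\F$.

Both $L\otimes\overline\F$ and $H\otimes\overline\F$ are therefore
multiplicity-free graded, with two weights each. By Theorem~\ref{th:graded},
one weight of $H\otimes\overline\F$ is $c$ times the other. The two weights of
$\aff(R)\otimes\overline\F$ are linearly independent. Hence $H\cong L_B$, where
$B\in R^\times$ has eigenvalues $\beta$ and $c\beta$.

If $c\neq-1$, then $A/\tr A$ and $B/\tr B$ are non-scalar operators with the
same eigenvalues $1/(1+c)$ and $c/(1+c)$. They are therefore similar over $\F$.
If $c=-1$, then $A$ and $B$ both lie in the 1-dimensional space of elements of
$R$ with trace zero. In either case $L_A\cong L_B$.\hfill$\Box$

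\medskip

In all remaining cases, $L'$ has codimension one in $L$.

\medskip

\noindent{\em Claim 4.} If $\dim L/L'=1$ and $\dim L''\leq1$, then $L\cong H$.

\medskip

\noindent{\em The proof of Claim 4.}
Write $L=\F x\ltimes L'$ and $H=\F x'\ltimes H'$. The isomorphism
$\F[x]\to\F[x']$ induced by $\varphi$ sends $x$ to a non-zero multiple of $x'$.
After rescaling $x'$, Lemma~\ref{lem:module} gives a linear bijection
$\theta:E(L)\to E(H)$ that intertwines the actions of $x$ and $x'$. If $L''=0$,
we are done. This step is also a special case of \cite[Corollary~3.1]{VSU}.

Suppose that $\dim L''=1$. Then $L'$ is non-abelian, so $\dim L'=3$. As $L$
acts on the line $L''$ through a character, $L'$ centralizes $L''$. So $L'$ is
a Heisenberg algebra, and the same is true of $H'$.

Lift $\theta$ to an isomorphism $L'\to H'$, and use it to identify these two
algebras. Then $\ad x-\ad x'$ is a derivation of the Heisenberg algebra with
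values in its center. Every such derivation is inner. Hence
$L\cong H$.\hfill$\Box$

\medskip

\noindent{\em Claim 5.} If $\dim L''=2$, then case (2) of
Theorem~\ref{th:four} holds or $L\cong H$.

\medskip

\noindent{\em The proof of Claim 5.}
The ideal $V=L''$ is abelian, and $L/V\cong\aff$. Choose $x,y\in L$ with
$[x,y]\equiv y\pmod V$ and $y\notin V$, and let $X$ and $Y$ be the operators
they induce on $V$. Since $L'=\F y+V$, we have $V=YV$, so $Y$ is invertible. We
can therefore alter $x$ by an element of $V$ so that $[x,y]=y$.

From $[X,Y]=Y$ we get $Y^{-1}XY=X+1$, and taking traces shows that $p=2$.
Moreover, $Y$ is a non-scalar operator with trace zero. So $Y^2=a$ for some
$a\in\F^\times$, and $V$ has a basis of the form $v$, $w=Yv$.

Write $Xv=sv+\mu w$ and replace $x$ by $x+\mu y$. Then $Xv=sv$ and
$Xw=(s+1)w$, which shows that $L\cong P_{a,s}$. In the same way,
$H\cong P_{b,s'}$ for some $b$ and $s'$. By Lemma~\ref{lem:P}(2), we may take
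$b=a$.\hfill$\Box$

\medskip

Claims 1, 3, 4 and 5 cover all solvable Lie algebras of dimension at most four.
This completes the proof of Theorem~\ref{th:four}.

\begin{proof}[The proof of Corollary~\ref{cor:conj}]
(1) Take $R=\F[\epsilon]/(\epsilon^2)$ and $A=1+\epsilon$. Then
$A^p=1\notin\F A$, so~\eqref{eq:C} applies to $L=L_A$ and $H=\aff(R)$.

(2) This follows from Theorem~\ref{th:four} and Lemma~\ref{lem:P}(3).

(3) By Theorem~\ref{th:four}, we must decide when some $\C(R)$ contains two
non-isomorphic algebras of the form $L_A$. If $\F$ is infinite, take
$R=\F\times\F$ and $A=(1,c)$ with $c\notin\F_p$. By Section~\ref{subsec:C}, two
parameters $c$ and $c'$ give isomorphic Lie algebras only if $c'=c^{\pm1}$. So
$\C(R)$ contains infinitely many isomorphism types.

Now let $\F=\F_q$ and $R=\F_{q^2}$. The isomorphism type of $L_A$ corresponds
to the set $\{\zeta,\zeta^{-1}\}$, where $\zeta=A^{q-1}$ is the ratio of the
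eigenvalues of $A$. Every $(q+1)$-th root of unity occurs as $\zeta$. The
condition $A^p\in\F A$ means that $\zeta^{p-1}=1$, that is, $\zeta=\pm1$. So
$\C(R)$ contains $\lfloor q/2\rfloor$ isomorphism types of algebras $L_A$. This
number is at least two exactly when $q\geq4$.

For $q\leq3$, the other possibilities for $R$ are $\F\times\F$ and
$\F[\epsilon]/(\epsilon^2)$. In the first, $A^p=A$ for all $A$, so no $L_A$
occurs. In the second, every non-scalar unit is similar to a multiple of
$1+\epsilon$, so exactly one isomorphism type occurs.
\end{proof}

In both of our theorems, an isomorphism of associative algebras can always be
replaced by an isomorphism of Hopf algebras. The same is true of the examples
of dimension $p+3$ in~\cite{SU}. This suggests the following form of the
isomorphism problem in positive characteristic, which we leave open.

\begin{conjecture}\label{conj}
Let $L$ and $H$ be finite-dimensional Lie algebras over an algebraically closed
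field of characteristic $p>2$. If $U(L)$ and $U(H)$ are isomorphic as
associative algebras, then they are isomorphic as Hopf algebras.
\end{conjecture}

\end{document}
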